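# Scaling Exponents in Fluid Turbulence as Eigenvalues: Deriving the Hierarchy from the Navier–Stokes Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** L'vov and Procaccia proposed that the scaling exponents of turbulence are eigenvalues of an inviscid hierarchy for many-time correlation functions, resolved by the Hölder exponent $h$. They obtained this hierarchy from a postulated multifractal representation. Later eigenvalue formulations rest on a postulated hidden symmetry. We derive such a hierarchy from the Navier–Stokes equations without either postulate. Our only scaling hypothesis is that the equal-time exponent of some real order $p>2$ satisfies $0<\zeta_p<p$. We prove that the statistics seen from a fluid particle, averaged over scales and amplitudes, has nonzero limit points. Each is a stationary ensemble of unforced Euler solutions and an exact eigenmeasure of the rescaling group, with eigenvalue fixed by $\zeta_p$. Its correlation functions obey the L'vov–Procaccia equations with one additional linear term. A modification is necessary: the original representation, if its components are realizable, contradicts the fusion rules whenever the exponents are strictly concave. We obtain an exact formula for $\zeta_p$ as an average at a single scale. We do not compute its numerical value, and we show that solvability alone cannot fix it.

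## 1. Introduction

This paper concerns the equations from which the scaling exponents of developed turbulence are to be computed. Our purpose is to derive them from the fluid dynamics rather than from a scaling ansatz. Let $u^\nu$ be a statistically stationary velocity field with viscosity $\nu$, in a periodic box of side $L=1$. Its structure functions are

$$S^\nu_p(r)=\sup_{|y|\le r}\big\langle|u^\nu(r_0+y,t)-u^\nu(r_0,t)|^p\big\rangle ,\tag{1}$$

where the average is over the ensemble and over a uniformly distributed point $r_0$. We define

$$S_p(r)=\limsup_{\nu\to0}S^\nu_p(r),\qquad \zeta_p=\liminf_{r\to0}\frac{\ln S_p(r)}{\ln r}.\tag{2}$$

These definitions presuppose no power law. When one holds, $\zeta_p$ is the usual inertial-range exponent. By Hölder's inequality $\zeta_p$ is concave in $p$, and measurements indicate that it is strictly concave [2].

L'vov and Procaccia [1] approached these exponents through the many-time correlation functions $\mathcal F_n$ of velocity differences in a frame that follows a fluid particle [3]. In the inertial range these functions satisfy a linear hierarchy inherited from the Euler equation. The authors postulated the representation

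$$\mathcal F_n=\int d\mu(h)\,\mathcal F_{n,h},\qquad \mathcal F_{n,h}(\lambda x_j,\lambda^{1-h}t_j)=\lambda^{nh+\mathcal Z(h)}\mathcal F_{n,h}(x_j,t_j),\tag{3}$$

with a positive measure $\mu$ and

$$\zeta_q=\min_h\,[qh+\mathcal Z(h)].\tag{4}$$

Their main result is that each family $\mathcal F_{n,h}$ should solve the hierarchy by itself, together with the homogeneity condition

$$[D_h-nh-\mathcal Z(h)]\,\mathcal F_{n,h}=0,\qquad D_h=\sum_{j=1}^n\Big[x_j\cdot\nabla_j+(1-h)t_j\frac{\partial}{\partial t_j}\Big].\tag{5}$$

Thus $\mathcal Z(h)$ enters as an eigenvalue, to be found from a solvability condition.

To our knowledge it has not been shown that Navier–Stokes statistics produce a solution of this eigenvalue problem, or of any substitute for it. The most developed substitute is due to Mailybaev [8–11]. It takes the statistical restoration of a hidden scaling symmetry as a hypothesis and deduces power laws. We go in the opposite direction, and deduce an exactly covariant inertial-range state from the equal-time exponent alone.

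The argument has three steps. We first show that (3) is too rigid, because it does not let the Hölder exponent of an event vary from one range of scales to another. We then replace it by an average over the whole two-parameter rescaling group of the Euler equation, with weights chosen so that covariance is inherited from the invariance of the group measure. Finally we prove that this average has limit points, that viscosity and forcing disappear from them, and that they do not vanish. The main result is stated in Section 4 and proved in Section 5. Section 6 compares it with earlier work and lists what it leaves unsettled.

## 2. Statistical formulation in the moving frame

### A. Equations of motion

For each $\nu$ in a sequence tending to zero, $u^\nu$ is a random solution of

$$\partial_tu+P(u\cdot\nabla u)=\nu\Delta u+f,\qquad\nabla\cdot u=0,\qquad -\infty<t<\infty ,\tag{6}$$

where $P$ is the transverse projector. The joint law of $(u,f)$ is stationary in time. The force is divergence-free, and $|\nabla f|$ is bounded by a constant independent of $\nu$, of time and of the realization.

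We do not assume regularity. The field $u$ may be any weak solution that is weakly continuous in time with values in $L^2$ and locally square integrable in time with values in $H^1$. By the theorem of DiPerna and Lions [12], such a field has a unique volume-preserving flow $X_t(r_0)$, defined for almost every $r_0$, absolutely continuous in $t$, and obeying the composition law. We draw $r_0$ uniformly and independently of $u$, and introduce the Belinicher–L'vov field

$$w^\nu(x,t)=u^\nu(X_t+x,t)-u^\nu(X_t,t).\tag{7}$$

Given $u$, the point $X_t$ is uniformly distributed for every $t$. Hence $w^\nu$ is stationary in time, and

$$\langle|w^\nu(x,t)|^p\rangle\le S^\nu_p(|x|),\qquad\langle|w^\nu(x+y,t)-w^\nu(x,t)|^p\rangle\le S^\nu_p(|y|).\tag{8}$$

By a *test function* we mean a smooth, compactly supported vector field $\varphi$ with $\int\varphi\,dx=0$. The pairing $(w,\varphi)=\int w\cdot\varphi\,dx$ is then a smoothed velocity difference. Because the mean vanishes, $P\varphi=O(|x|^{-4})$ and $\nabla P\varphi=O(|x|^{-5})$. Test (6) against the periodization of $P\varphi(x-X_t)$, which is justified by approximating $X_t$ with smooth paths. The terms containing the particle velocity cancel by incompressibility, leaving

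$$\frac{d}{dt}(w^\nu,\varphi)=\mathcal N_\varphi(w^\nu)+\nu(w^\nu,\Delta\varphi)+(f(X_t+\cdot),\varphi),\qquad \mathcal N_\varphi(v)=\int v^\mu v^\sigma\,\partial_\sigma(P\varphi)^\mu\,dx.\tag{9}$$

The kernel $\nabla P\varphi$ is the smoothed nonlocal vertex of Ref. [1].

### B. Norms and rescalings

Put $g(x)=(1+|x|^2)^{-5/2}$ and $\theta(t)=1/[\pi(1+t^2)]$. For a snapshot $v(x)$ and a history $w(x,t)$, define

$$\|v\|^2=\int g\,|v|^2dx,\qquad Q(w)=|||w|||^2=\int\theta(t)\,\|w(t)\|^2dt.\tag{10}$$

Let $H$ and $\mathcal X$ be the corresponding Hilbert spaces. The decay of the vertex makes $\mathcal N_\varphi$ a bounded quadratic form on $H$.

The rescalings of the Euler equation are

$$(G_{\lambda,U}w)(x,t)=U^{-1}w(\lambda x,\lambda t/U),\qquad G_{\rho,V}G_{\lambda,U}=G_{\rho\lambda,VU}.\tag{11}$$

They are bounded invertible operators on $\mathcal X$, as are the time shifts. The subgroup $U=\lambda^h$ is the one used in (3).

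The field $w=G_{\lambda,U}w^\nu$ has viscosity $\nu/(\lambda U)$ and a force whose gradient is at most $C\lambda^2/U^2$. If $\nu\le\lambda^2$, it therefore satisfies

$$\Big|\frac{d}{dt}(w,\varphi)-\mathcal N_\varphi(w)\Big|\le C_\varphi\,(d\,\|w(t)\|+d^2),\qquad d=\lambda/U.\tag{12}$$

The single number $d$ measures its departure from the unforced Euler equation.

## 3. Replacing the fixed-$h$ representation

### A. Conflict with the fusion rules

The components in (3) are meant to describe velocity configurations with a given $h$. We therefore call the representation *realizable* if, for each $h$, the $\mathcal F_{n,h}$ with $n\ge2$ are the moments of a positive measure $\langle\cdot\rangle_h$ on fields.

Let $Y_r$ be a component of the equal-time velocity difference across a separation $r$ in a fixed direction. For even $n$, Eq. (3) gives $\langle Y_r^n\rangle_h=c_n(h)\,r^{nh+\mathcal Z(h)}$. We require $\int c_n\,d\mu<\infty$, which says that the representation is finite at the outer scale. The fusion rules [5,6], on which Ref. [1] also relies, assert for even $m,k\ge2$ that

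$$\langle Y_r^mY_R^k\rangle\sim(r/R)^{\zeta_m}R^{\zeta_{m+k}},\qquad r\ll R\ll1.\tag{13}$$

We claim that *a realizable representation (3)–(4) is compatible with (13) only if $\zeta_q$ is linear on $[m,m+k]$.*

For real $q$ between the even integers $n$ and $n+2$, the inequality $|y|^q\le y^n+y^{n+2}$, applied to $y=Y_r/r^h$, gives

$$\langle|Y_r|^q\rangle_h\le(c_n+c_{n+2})\,r^{qh+\mathcal Z(h)}.$$

Hölder's inequality with exponents $1/(1-\alpha)$ and $1/\alpha$, where $0<\alpha<1$, now yields

$$\langle Y_r^mY_R^k\rangle_h\le c(h)\,r^{mh+(1-\alpha)\mathcal Z(h)}R^{kh+\alpha\mathcal Z(h)},\qquad\int c\,d\mu<\infty.\tag{14}$$

Take $r=R^2$. The exponent of $R$ is $(2m+k)h+(2-\alpha)\mathcal Z(h)$. By (4) it is at least $(2-\alpha)\zeta_{(2m+k)/(2-\alpha)}$ for every $h$. Integrate over $h$, compare with (13) as $R\to0$, and then let $\alpha\to0$. The result is

$$\zeta_m+\zeta_{m+k}\ge2\zeta_{m+k/2}.$$

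A concave function with this property is linear on $[m,m+k]$, which proves the claim.

Already for $m=k=2$ one would need $\zeta_2+\zeta_4=2\zeta_3$. If the fusion rules and multiscaling both hold, a derivation of the hierarchy must therefore change (3).

### B. Averaging over scales and amplitudes

Fix $p>2$, write $\zeta=\zeta_p$, and suppose that $0<\zeta<p$. Choose scales $\ell_N\to0$, with $\ell_N<1/2$, along which the lower limit in (2) is attained. Let $\beta_N$ be the least number $\ge1$ for which

$$S_p(r)\le e^{\beta_N}r^\zeta\quad(r\ge\ell_N^3),\qquad S_p(\ell_N)\ge e^{-\beta_N}\ell_N^\zeta.\tag{15}$$

By (2), $\beta_N=o(|\ln\ell_N|)$, so $\varepsilon_N=(\beta_N/|\ln\ell_N|)^{1/2}$ tends to zero. Define the window

$$b_N(\lambda)=\lambda^{-\zeta}\,e^{-\varepsilon_N|\ln(\lambda/\ell_N)|}\quad\text{for }\ell_N^2\le\lambda\le1,\tag{16}$$

and set $b_N=0$ elsewhere. If $S_p(r)$ lies between two multiples of $r^\zeta$, any sequence $\ell_N\to0$ will do.

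Next choose viscosities $\nu_N\le\ell_N^4$ such that

$$S_p^{\nu_N}(\ell_N)\ge\tfrac12S_p(\ell_N),\qquad S_q^{\nu_N}(r)\le2^{q+1}S_q(r)\quad(r\ge\ell_N^3),\tag{17}$$

for $q=p$ and for $q=p\pm1/j$, $j\le N$. This is possible because $S_q^\nu$ is nondecreasing, is constant for $r\ge1$, and obeys $S^\nu_q(2r)\le2^qS^\nu_q(r)$. Thus only finitely many dyadic values of $r$ need be checked.

With $C_N=\int b_N(\lambda)S_p^{\nu_N}(\lambda)\,d\lambda/\lambda$, define a measure $M_N$ on $\mathcal X\setminus\{0\}$ by

$$\int\Phi\,dM_N=\frac1{C_N}\int\frac{d\lambda}\lambda\,b_N(\lambda)\int_0^\infty pU^{p-1}dU\;\big\langle\Phi(G_{\lambda,U}w^{\nu_N})\big\rangle.\tag{18}$$

When a statement involves $d$ or a sharp time, we regard $M_N$ as a measure on the triples $(\lambda,U,\text{realization})$. Let $m_N$ be the distribution of $w(0)\in H\setminus\{0\}$ under $M_N$.

For a functional $\Psi$ of a snapshot, write

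$$E_N[\Psi]=C_N^{-1}\int b_N(\lambda)\,\langle\Psi(w^{\nu_N}(\lambda\,\cdot,0))\rangle\,\frac{d\lambda}{\lambda}.$$

If $A\ge0$ is homogeneous of degree one, stationarity and the elementary integral over $U$ give, for every $t$ and $a>0$,

$$M_N\{A(w(t))>a\}=a^{-p}E_N[A^p].\tag{19}$$

This identity turns structure functions into bounds on $M_N$.

The total mass of $M_N$ is infinite, because of small amplitudes. Call a function *admissible* if it is bounded, continuous and zero in a neighbourhood of the origin. Convergence of measures will mean convergence of the integrals of admissible functions.

## 4. The eigenvalue problem for the scaling exponents

### A. The limiting ensemble

The following theorem is our main result.

**Theorem.** *Let $p>2$ and $0<\zeta_p<p$. Every subsequence of $M_N$ has a convergent subsequence, and every limit $M$ has the following properties.*

*(a) $M$ is invariant under time shifts, and $M\{|||w|||>a\}\le Ca^{-p}$. Along the same subsequence, $m_N$ converges to the equal-time distribution $m$ of $M$. Moreover $m\{\|v\|>a\}=c\,a^{-p}$ with $0<c<\infty$. In particular $M\neq0$.*

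*(b) $M$-almost every $w$ is divergence-free, has Lebesgue value zero at $x=0$ for almost every $t$, and solves the unforced Euler equation on the whole time axis: for every test function,*

$$\frac d{dt}(w,\varphi)=\mathcal N_\varphi(w).\tag{20}$$

*(c) For all $\rho,V>0$ and all measurable $\Phi\ge0$,*

$$\int\Phi(G_{\rho,V}w)\,M(dw)=\rho^{\zeta_p}V^{-p}\int\Phi\,dM.\tag{21}$$

*(d) Suppose that $q\mapsto\zeta_q$ is differentiable at $p$, with slope $h$. Then for every $\delta>0$ the limit is unchanged if the amplitudes in (18) are restricted to $\lambda^{h+\delta}\le U\le\lambda^{h-\delta}$.*

Part (d) says that $M$ is generated by the events with Hölder exponent $h$. For $V=\rho^h$, the factor in (21) is $\rho^{\mathcal Z}$ with

$$\mathcal Z=\zeta_p-ph=\max_q\,(\zeta_q-qh).$$

This is the Legendre transform $\mathcal Z(h)$ of Eq. (4). So $M$ plays the role of the $h$-component in (3).

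### B. The hierarchy

By (a), the moments $\int\|v\|^n\,dm$ diverge for every $n$. We therefore damp large amplitudes. For integers $n>p$ and $z_j=(x_j,t_j)$, put

$$F_n(z_1,\dots,z_n)=\int w(z_1)\otimes\dots\otimes w(z_n)\,e^{-Q(w)}\,M(dw).\tag{22}$$

Part (a) gives $\int|||w|||^ne^{-Q}dM<\infty$. Hence $F_n\in\mathcal X^{\otimes n}$, and $F_n\ne0$ for even $n$. The same bound defines $F_n$ when two arguments coincide, as an integrable function of that argument against $g\theta$.

The factor $e^{-Q}$ depends on the entire history and is not affected by $\partial/\partial t_1$. Multiplying (20) by the remaining factors in (22) and integrating, we obtain

$$\frac{\partial}{\partial t_1}\int\varphi^\mu(x_1)F_n^{\mu\cdots}(z_1,\dots,z_n)\,dx_1=\int dy\;\partial_\sigma(P\varphi)^\mu(y)\,F_{n+1}^{\mu\sigma\cdots}\big((y,t_1),(y,t_1),z_2,\dots,z_n\big).\tag{23}$$

This is the inviscid hierarchy of Ref. [1]. Its interaction integral converges absolutely, and no fusion rule has been used.

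Now take any real $h$ and put $\mathcal Z=\zeta_p-ph$. Equation (21) with $V=\rho^h$ gives

$$\int\bigotimes_jw(\rho x_j,\rho^{1-h}t_j)\;e^{-Q(G_{\rho,\rho^h}w)}\,M(dw)=\rho^{nh+\mathcal Z}F_n(z_1,\dots,z_n).$$

A change of variables shows that

$$Q(G_{\rho,\rho^h}w)=\rho^{-4-h}\int g(x/\rho)\,\theta(t\rho^{h-1})\,|w|^2\,dx\,dt.$$

For $\rho$ near 1 this is at least $Q/2$, and its $\rho$-derivative is bounded by a multiple of $Q$. We may therefore differentiate under the integral at $\rho=1$. The result is

$$[D_h-nh-\mathcal Z]\,F_n=-\int dz\;\kappa_h(z)\,F_{n+2}^{\cdots\gamma\gamma}(z_1,\dots,z_n,z,z),\tag{24}$$

where

$$\kappa_h=[4+h+x\cdot\nabla+(1-h)t\,\partial_t]\,(g\theta).$$

Equations (23) and (24) hold in the sense of distributions for all $n>p$. They form a closed linear eigenvalue problem with explicit coefficients, and the theorem supplies a nonzero realizable solution with the eigenvalue of the actual flow. They differ from the equations of Ref. [1] only through the right side of (24), which is zero in (5).

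The $F_n$ are limits of measurable quantities. The contribution of $|||w|||<\delta$ to the analogue of (22) for $M_N$ is $O(\delta^{n-p})$, uniformly in $N$, so these moments converge weakly to $F_n$. Put $k=n-p$ and $s=\lambda/U$ in (18). Then

$$F_n=\lim_N\frac p{C_N}\int\frac{d\lambda}\lambda\,b_N(\lambda)\,\lambda^{-k}\int_0^\infty ds\,s^{k-1}\Big\langle\bigotimes_jw^{\nu_N}(\lambda x_j,st_j)\;e^{-Q(G_{\lambda,\lambda/s}w^{\nu_N})}\Big\rangle.\tag{25}$$

The unknowns are thus damped temporal moments of order $k$, normalized by $\lambda^kS_{n-k}(\lambda)$. This is the normalization that the bridge relations of Refs. [1,4] assign to the undamped moments.

### C. The exponent as a coefficient

Since $M$ is stationary, $m$ inherits (21): the substitution $v\to V^{-1}v_\rho$, with $v_\rho(x)=v(\rho x)$, multiplies its integrals by $\rho^{\zeta_p}V^{-p}$.

Let $\Psi$ be continuous on $H$ and positively homogeneous of degree $p$. Amplitude covariance makes the sets $\{\Psi=\pm1\}$ null for $m$. Applying (19) to the positive and negative parts of $\Psi$, we find

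$$\lim_NE_N[\Psi]=m\{\Psi>1\}-m\{\Psi<-1\}.\tag{26}$$

For integer $p$ this recovers from $m$ all the smoothed, scale-averaged, equal-time correlation functions of order $p$, with no damping. For $p=3$ it also applies to the coarse-grained energy flux, which is a continuous cubic functional on $H$. The passage to the limit therefore retains the normalized flux.

Let $\pi_p$ be the distribution of the shape $v/\|v\|$ under $m$, conditioned on $\|v\|>1$. By (26), it is the limiting distribution of shapes weighted by the $p$th power of their amplitude. Amplitude covariance factorizes $m$ into $\pi_p$ and $c\,pA^{-p-1}dA$, where $A=\|v\|$.

Now integrate $\Psi(v_\rho/\|v_\rho\|)\,1_{\|v_\rho\|>1}$ against $m$, for any bounded measurable $\Psi$. Evaluating the integral once by this factorization and once by dilation covariance gives

$$\int\|v_\rho\|^p\,\Psi\big(v_\rho/\|v_\rho\|\big)\,\pi_p(dv)=\rho^{\zeta_p}\int\Psi\,d\pi_p.\tag{27}$$

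Here $\|v_\rho\|$ is a Kolmogorov multiplier. Equation (27) is the transfer-operator eigenvalue relation that Ref. [8] obtains from the hypothesis of hidden symmetry.

Finally, $\|v_\rho\|^2=\int\rho^2(\rho^2+|x|^2)^{-5/2}|v|^2dx$. Setting $\Psi=1$ in (27) and differentiating at $\rho=1$, we obtain

$$\zeta_p=p-\frac{5p}2\int\pi_p(dv)\int\frac{|v(x)|^2}{(1+|x|^2)^{7/2}}\,dx.\tag{28}$$

The exponent is an average over shapes at a single scale. As a check, shapes with $|v|\propto|x|^h$ give $\zeta_p=ph$.

## 5. Proof of the theorem

Throughout, $C$ and $c$ are positive constants independent of $N$, and $N$ is large.

### A. Two tools

Put $\zeta'=(\zeta+p)/2$ and

$$I_N(\rho)=C_N^{-1}\int b_N(\lambda)\,S_p^{\nu_N}(\rho\lambda)\,\frac{d\lambda}{\lambda}.$$

The window has three properties, which are proved in Appendix A.

**(W1)** For every $\gamma>0$, $\;C_N^{-1}\int b_N\,\lambda^{\zeta+\gamma}\,d\lambda/\lambda\to0$.

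**(W2)** Suppose that $0\le\vartheta_N(\lambda)\le Ce^{\beta_N}\lambda^\zeta$ for $\lambda\ge\ell_N^3$, and that $C_N^{-1}\int b_N\vartheta_N\,d\lambda/\lambda$ is bounded. Then for each $\rho>0$,

$$C_N^{-1}\int b_N(\lambda)\,[\vartheta_N(\rho\lambda)-\rho^\zeta\vartheta_N(\lambda)]\,\frac{d\lambda}{\lambda}\to0.$$

**(W3)** $I_N(\rho)\to\rho^\zeta$ for each $\rho>0$, and $I_N(\rho)\le C(1+\rho)^{\zeta'}$ for all $\rho$.

The second tool, also proved in Appendix A, passes from one time to many. Let $\tau$ be a measure on the time axis with total mass $|\tau|$. If $B(t)\ge0$ satisfies $M_N\{B(t)>a\}\le(B_0/a)^p$ for all $t$ and $a$, then

$$M_N\Big\{\int B^2d\tau>a^2\Big\}\le c_p\,|\tau|^{p/2}(B_0/a)^p.\tag{29}$$

The same holds with $M_N$ replaced by any $\sigma$-finite measure. This inequality is the reason for the restriction $p>2$.

### B. Locality in space

By (8), (W3) and Minkowski's inequality,

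$$\big(E_N\|v\|^p\big)^{2/p}\le\int g(x)\,I_N(|x|)^{2/p}dx\le C.$$

The integral converges at infinity because $\zeta'<p$.

For a lower bound, let $|y|\le\lambda$ and write

$$u(r_0+y)-u(r_0)=[u(r_0+y)-u(z)]+[u(z)-u(r_0)].$$

Average over $z$ in the ball of radius $\lambda$ about $r_0$. Each bracket is then bounded by $C\|w^\nu(\lambda\,\cdot,0)\|$, with reference point $r_0+y$ or $r_0$. Both points are uniformly distributed, so $S^\nu_p(\lambda)\le C\langle\|w^\nu(\lambda\,\cdot,0)\|^p\rangle$. Altogether,

$$c\le E_N\|v\|^p\le C.\tag{30}$$

Next we show that finitely many velocity differences capture almost all of the norm. Divide $[-R,R]^3$ into cubes of side $\rho$ with centres $x_k$. Let $j_\rho$ be a smooth probability density supported in the ball of radius $\rho$. On the $k$th cube set

$$Kv=\int v(z)\,[j_\rho(z-x_k)-j_\rho(z)]\,dz,$$

and set $Kv=0$ outside $[-R,R]^3$. The operator $K$ has finite rank, and its coefficients are pairings with test functions. On the $k$th cube,

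$$v(x)-Kv(x)=\int j_\rho(z)\,[v(x)-v(x_k+z)]\,dz+\int j_\rho(z)\,v(z)\,dz.$$

By (8), it follows that $(E_N|v(x)-Kv(x)|^p)^{1/p}\le2I_N(2\rho)^{1/p}$ there. Minkowski's inequality and (W3) give

$$\limsup_N\big(E_N\|v-Kv\|^p\big)^{2/p}\le C\rho^{2\zeta/p}+CR^{2\zeta'/p-2}.\tag{31}$$

Since $0<\zeta<\zeta'<p$, the right side can be made arbitrarily small. No information about the dissipation range is needed.

### C. Existence of limit points

Equations (19), (29) and (30) give the first bound below. The second follows by integrating over $U$ and using (W1) with $\gamma=p-\zeta$:

$$M_N\{|||w|||>a\}\le Ca^{-p},\qquad M_N\{d>a\}=\frac{a^{-p}}{C_N}\int b_N\lambda^p\frac{d\lambda}\lambda\to0.\tag{32}$$

On the window we have $\nu_N\le\lambda^2$, so (12) applies. Integrating it in time gives

$$\int_{-T}^T\Big(|(w,\varphi)|+\Big|\frac d{dt}(w,\varphi)\Big|\Big)dt\le C_{\varphi,T}\big(|||w|||+|||w|||^2+d^2\big).\tag{33}$$

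Fix $a>0$. Apply (29) to $\|w(t)\|$ on $|t|>T$, and to $\|w(t)-Kw(t)\|$ on $|t|\le T$. By (19), (30) and (31), we can choose $T$ and $K$ so that

$$M_N\big\{|||w-1_{|t|\le T}Kw|||>a\big\}<a$$

for large $N$. By (32) we can choose $a'$ so that $\{|||w|||>a'\}$ and $\{d>1\}$ each have mass less than $a$.

Outside these last two events, (33) bounds the coefficients of $Kw$ in $W^{1,1}(-T,T)$. This space embeds compactly in $L^2(-T,T)$, so $1_{|t|\le T}Kw$ lies in a fixed compact subset of $\mathcal X$. For large $N$, then, all of $M_N$ except a mass $3a$ lies within distance $a$ of that compact set.

The measures $\min(1,|||w|||^{p+1})M_N$ have bounded total mass by (32). Since $a$ was arbitrary, they are relatively compact by Prokhorov's criterion [16, Ch. 3, Thm. 2.2]. They give mass at most $C\delta$ to $\{|||w|||<\delta\}$, so their weak limits have no atom at zero. Dividing a weak limit by $\min(1,|||w|||^{p+1})$ produces $M$, which inherits the first bound in (32).

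### D. Dynamics and covariance

For $\psi\in C_c^\infty(\mathbb R)$ and a test function $\varphi$, consider the residual

$$\mathcal R(w)=\int[\psi'(t)\,(w,\varphi)+\psi(t)\,\mathcal N_\varphi(w)]\,dt.$$

It is continuous on $\mathcal X$ and vanishes at zero. By (12), $|\mathcal R|\le C(d\,|||w|||+d^2)$ almost everywhere for $M_N$. For $a>0$ and small $\eta$, therefore,

$$M_N\{|\mathcal R|>a\}\le M_N\{d>\eta\}+M_N\{|||w|||>a/(2C\eta)\}.$$

Let $N\to\infty$ and then $\eta\to0$. By (32) the left side tends to zero. The set $\{|\mathcal R|>a\}$ is open and bounded away from zero, so it is null for $M$. A countable dense family of pairs $(\psi,\varphi)$ gives (20). Incompressibility is a closed condition and also passes to the limit.

Each $M_N$ is invariant under time shifts. Each also satisfies (21) with $\rho=1$, as the substitution $U\to U/V$ in (18) shows. These operations preserve admissibility, so both properties hold for $M$.

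It remains to prove (21) with $V=1$. Take an admissible $\Phi\ge0$ and put

$$\vartheta_N(\lambda)=\int_0^\infty pU^{p-1}\langle\Phi(G_{\lambda,U}w^{\nu_N})\rangle\,dU.$$

Apply (19) and (29) at the single scale $\lambda$, and then Minkowski's inequality with (15) and (17). For $\lambda\ge\ell_N^3$ this gives

$$\vartheta_N(\lambda)\le C\langle\|w^{\nu_N}(\lambda\,\cdot,0)\|^p\rangle\le Ce^{\beta_N}\lambda^\zeta\Big(\int g\,(1+|x|)^{2\zeta/p}dx\Big)^{p/2}\le Ce^{\beta_N}\lambda^\zeta.$$

The window average of $\vartheta_N$ is $\int\Phi\,dM_N$, which is bounded. Replacing $\Phi$ by $\Phi\circ G_{\rho,1}$ replaces $\vartheta_N(\lambda)$ by $\vartheta_N(\rho\lambda)$. Hence (W2) gives (21) for admissible $\Phi$. Admissible functions determine the measure, so (c) follows.

### E. The limit does not vanish

We have not yet excluded $M=0$. The equal-time mass in (30) could be carried by very brief peaks, which are invisible in $\mathcal X$. The equation of motion rules this out.

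The equal-time distribution of $M$ is defined by

$$\int\Psi\,dm=\int\tilde\Psi\,dM,\qquad\tilde\Psi(w)=\int\theta(t)\,\Psi(w(t))\,dt,$$

for $\Psi\ge0$ with $\Psi(0)=0$. By stationarity any other probability density could replace $\theta$, and the same relation holds between $m_N$ and $M_N$.

Let $\Psi\ge0$ be admissible on $H$ and zero for $\|v\|\le a$. Then $\tilde\Psi$ is bounded and continuous on $\mathcal X$. It becomes admissible when multiplied by a continuous cutoff that vanishes for $|||w|||\le\delta/2$ and equals one for $|||w|||\ge\delta$. To prove $m_N\to m$, it therefore suffices to show that

$$\lim_{\delta\to0}\limsup_N\int\theta(t)\,M_N\{\|w(t)\|>a,\ |||w|||\le\delta\}\,dt=0.\tag{34}$$

By (19) and (30), times $|t|>T$ contribute at most $Ca^{-p}\int_{|t|>T}\theta\,dt$, which is small for large $T$. For $|t|\le T$, the event $\|w(t)-Kw(t)\|>a/2$ has mass $(2/a)^pE_N\|v-Kv\|^p$, which is small by (31) for a suitable $K$.

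Now fix $T$ and $K$. The left side of (33) controls $\sup_{|t|\le T}|(w,\varphi)|$. So for small $\delta$, the conditions $|||w|||\le\delta$ and $d\le\delta$ force $\|Kw(t)\|\le a/2$ for all $|t|\le T$. The remaining event $\{d>\delta\}$ has vanishing mass by (32). This proves (34).

Thus $m_N\to m$. By (19) and (30), $m\{\|v\|>a\}=c\,a^{-p}$ with $0<c<\infty$, which completes (a).

Let $A_\rho(v)$ be the mean of $|v|$ over the ball of radius $\rho$ about the origin. Equations (8) and (19), with (W3), give $m\{A_\rho>a\}\le\rho^\zeta a^{-p}$. By the Borel–Cantelli lemma along $\rho=2^{-j}$, we have $A_\rho\to0$ for $m$-almost every $v$. This completes (b).

### F. Which events contribute

To prove (d), take $q=p\pm\sigma$ with $\sigma=1/j$ so small that $q>2$ and $0<\zeta_q<q$. An admissible function obeys $|\Phi|\le C|||w|||^q$. Jensen's inequality, stationarity, Minkowski's inequality and (17) give, for any small $\eta>0$,

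$$\langle|\Phi(G_{\lambda,U}w^{\nu_N})|\rangle\le CU^{-q}\langle\|w^{\nu_N}(\lambda\,\cdot,0)\|^q\rangle\le C_\eta\,U^{-q}\lambda^{\zeta_q-\eta}.$$

Use $q=p+\sigma$ for $U>\lambda^{h-\delta}$ and $q=p-\sigma$ for $U<\lambda^{h+\delta}$. Integration against $pU^{p-1}dU$ leaves the powers

$$\lambda^{\zeta_{p+\sigma}-\sigma(h-\delta)-\eta}\qquad\text{and}\qquad\lambda^{\zeta_{p-\sigma}+\sigma(h+\delta)-\eta}.$$

Both exponents equal $\zeta+\sigma\delta+o(\sigma)-\eta$. They exceed $\zeta$ when $\sigma$, and then $\eta$, are chosen small. By (W1), both ranges of $U$ disappear in the limit. The theorem is proved. ∎

## 6. How much of the problem is now solved?

The program of Ref. [1] was continued in Ref. [7] with closures that respect the rescaling symmetry at fixed $h$. That work takes (3) as its starting point. Section 3A shows that realizable components of this form cannot reproduce the fusion rules under multiscaling. Equations (23) and (24) are a replacement that follows from the dynamics.

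The closest earlier work is that of Mailybaev [8]. Assuming a flow map and a symmetric limit of the normalized statistics, he proved that structure functions are power laws whose exponents are given by Perron–Frobenius eigenvalues. For the Navier–Stokes equations the symmetry was postulated and tested numerically with Thalabard [9]. Under the same hypothesis, Ref. [10] derives scaling laws in a shell model for many-time observables that are homogeneous under time rescaling. The integral over $U$ in (18) produces observables of this kind. The recent perturbative calculation of exponents in a stochastic shell model [11] still assumes the symmetry.

The interpretation of (27) is due to those papers. What is new here is the existence theorem: the covariant state and its eigenvalue relation are obtained for Navier–Stokes solutions in the Leray class, without assuming any symmetry or the existence of a limit. We obtain the $p$-weighted, scale-averaged form of hidden symmetry. We do not obtain the stronger conjecture of convergence at each individual scale.

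The mathematical devices also have precedents. Averaging over a group at its critical exponent, with a slowly varying correction, is the construction of Patterson and Sullivan [13]. Averaging over magnifications is standard for fractal measures [14]. Homogeneous infinite measures on path space, and the mode of convergence used here, come from the theory of regular variation [15]. The estimates specific to the fluid problem are those of Sections 5B–5E.

The theorem has three limitations. First, $0<\zeta_p<p$ is a hypothesis. It is much weaker than the scaling laws assumed in Ref. [1], but we do not prove it for any fixed force. Second, our proof requires $p>2$, so it reaches $\zeta_2$ only as the limit of $\zeta_p$ for $p\downarrow2$. Third, we prove neither uniqueness nor universality of $M$.

In fact, solvability of (23) and (24) cannot by itself select the exponent. For $0<h<1$, consider the steady shear flows

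$$u^\nu=\Big(\sum_{1\le2^j\le\nu^{-1/3}}2^{-jh}\cos(2\pi2^jx_2),\,0,\,0\Big),\qquad f=-\nu\Delta u^\nu.$$

They solve (6) with $|\nabla f|\le C$. Their uniform Hölder bound gives $S_p(r)\le Cr^{ph}$. Orthogonality of the modes, used at the separations $2^{-j-1}$, gives $S_p(r)\ge S_2(r)^{p/2}\ge cr^{ph}$. So the hypotheses of the theorem are met, and the hierarchy has a nonzero realizable solution for every $\zeta\in(0,p)$.

A numerical calculation of the exponents must therefore use more than solvability and realizability. It needs some property that distinguishes the limits (18) of turbulent flows, such as the sign of the energy flux, which these shear flows lack. Once the corresponding $\pi_p$ is identified, Eq. (28) gives $\zeta_p$ exactly.

## Appendix A: The window and the time average

We drop the index $N$ on $\ell$, $\beta$ and $\varepsilon$. Restricting the integral for $C_N$ to $[\ell,2\ell]$, and using (15) and (17), gives $C_N\ge ce^{-\beta}$. Since $\ell^\varepsilon=e^{-\beta/\varepsilon}$ and $\beta\ge1$,

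$$\omega_N=\frac{e^\beta\ell^\varepsilon}{C_N}\le Ce^{-\beta(1/\varepsilon-2)}\to0.$$

*Proof of (W1).* We have $b_N(\lambda)\le\lambda^{-\zeta}(\ell/\lambda)^\varepsilon$. The quantity in (W1) is therefore at most $\ell^\varepsilon/[(\gamma-\varepsilon)C_N]$, which tends to zero.

*Proof of (W2).* Substitute $\lambda\to\lambda/\rho$ in the first term. Where both $b_N(\lambda/\rho)$ and $b_N(\lambda)$ are nonzero, the ratio $b_N(\lambda/\rho)/[\rho^\zeta b_N(\lambda)]$ lies between $e^{-\varepsilon|\ln\rho|}$ and $e^{\varepsilon|\ln\rho|}$. It tends uniformly to one, so this region contributes $o(1)$.

The rest consists of two intervals of logarithmic length $|\ln\rho|$, located at $\ell^2$ and at $1$. On them the weights are at most $C_\rho\lambda^{-\zeta}\ell^\varepsilon$, and $\lambda\ge\ell^3$ for large $N$. Their contribution is at most $C_\rho\,\omega_N$, which tends to zero.

*Proof of (W3).* The limit is (W2) with $\vartheta_N=S_p^{\nu_N}$. For $\rho\le1$, monotonicity gives $I_N(\rho)\le I_N(1)=1$.

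For $\rho>1$, split the integral at $\lambda=1/\rho$. Below this point $b_N(\lambda)\le\rho^{\zeta+\varepsilon}b_N(\rho\lambda)$, so the contribution is at most $\rho^{\zeta+\varepsilon}$. Above it $S_p^{\nu_N}(\rho\lambda)=S_p^{\nu_N}(1)\le C$, so the contribution is at most

$$C\,C_N^{-1}\ell^\varepsilon\int_{1/\rho}^1\lambda^{-\zeta-\varepsilon}\,\frac{d\lambda}{\lambda}\le C\omega_N\,\rho^{\zeta+\varepsilon}.$$

For large $N$ we have $\zeta+\varepsilon\le\zeta'$, and the bound follows.

*Proof of (29).* By rescaling $a$, we may take $|\tau|=1$. If $\int B^2d\tau>a^2$, then $\int B^21_{B>a/2}\,d\tau>3a^2/4$. Since $p>2$, the assumed tail bound gives, for each $t$,

$$\int B(t)^2\,1_{B(t)>a/2}\,dM_N\le\frac p{p-2}\,B_0^p\,(a/2)^{2-p}.$$

Fubini's theorem and Markov's inequality now yield (29), with $c_p=2^pp/[3(p-2)]$.
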